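\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\rk}{rk}

\title{Band forms and totally nonnegative Lagrangian Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chepuri, George and Speyer identified the space of planar electrical networks with the totally nonnegative isotropic subspaces of a degenerate skew form. They asked for a theory containing both their form and the one studied by Karpman. We give such a theory. Outside low rank, the skew forms on $\R^{2n}$ that respect the boundary of the totally nonnegative Grassmannian are exactly certain band matrices. Those with alternating signs and corank at most two fall into five families, two of which are new and have continuous moduli. For all five, we prove that the isotropic locus meets every positroid cell cleanly, in the empty set or an open ball, and we determine which cells it meets. We also show that the ball property fails in corank four, and that for unrestricted forms the intersection can be any real algebraic set.
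\end{abstract}

\section{Introduction}

This paper studies how the totally nonnegative Grassmannian meets the locus of subspaces isotropic for a skew-symmetric form. It continues the work of Karpman~\cite{Kar} on one such form, and of Lam~\cite{Lam18} and Chepuri, George and Speyer~\cite{CGS} on another.

Let $\Gr_{\geq0}(k,m)$ be the set of $k$-planes in $\R^m$ with nonnegative Pl\"ucker coordinates $\Delta_I$. When working with $k$-planes, we regard a vector as a sequence $(y_i)_{i\in\Z}$ with $y_{i+m}=(-1)^{k-1}y_i$, and we extend the basis $e_i$ in the same way. Postnikov~\cite{Pos} divided $\Gr_{\geq 0}(k,m)$ into open balls $\Pi_f$, the \emph{positroid cells}. They are indexed by the \emph{bounded affine permutations} of type $(k,m)$. These are the bijections $f:\Z\to\Z$ with $f(i+m)=f(i)+m$, $i\leq f(i)\leq i+m$ and $\sum_{i=1}^m(f(i)-i)=km$.

For a skew form $K$, the isotropic $k$-planes are cut out of the Grassmannian by a linear subspace $H_K$ of Pl\"ucker space, the kernel of contraction with $K$. Up to sign, the two forms on $\R^{2n}$ mentioned above are
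\begin{equation}\label{eq:two}
\sum_{a=1}^{2n}(-1)^a y_az_{1-a}\quad(k=n),\qquad\qquad \sum_{a=1}^{2n}(-1)^a y_a(z_{a-1}+z_{a+1})\quad(k=n+1).
\end{equation}
The first gives Karpman's totally nonnegative Lagrangian Grassmannian. The second is the form $\Omega$ of~\cite{CGS}, and gives Lam's compactified space of planar electrical networks. The two spaces have different symmetries and different numbers of cells. Section~5.3 of~\cite{CGS} asks for a common framework, in the form of three questions.
\begin{enumerate}
\item When is $H_K$ transverse to the positroid cells?
\item When is every $H_K\cap\Pi_f$ empty or an open ball?
\item Can the nonempty intersections be recognized from $f$?
\end{enumerate}
The first question needs interpretation, since $H_\Omega$ meets cells of codimension two and misses the adjacent cells of codimension one. We say that $H_K$ meets $\Pi_f$ \emph{cleanly} if $H_K\cap\Pi_f$ is a submanifold whose tangent space at each point is the intersection of the two tangent spaces.

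We begin with the feature that the forms~\eqref{eq:two} share. Let $K$ be a nonzero skew form on $\R^{2n}$, with $n\geq 2$, whose kernel $\lambda$ has dimension $r$. Put $k=n+r/2$. Let $\Gr^\lambda$ be the variety of $k$-planes containing $\lambda$. The $K$-orthogonal complement $V\mapsto V^K$ is an involution of $\Gr^\lambda$, and its fixed points are the isotropic $k$-planes. The boundary of $\Gr_{\geq0}(k,2n)$ lies on the $2n$ divisors $\Delta_{i,\dots,i+k-1}=0$. Let $D_1,\dots,D_{2n}$ be their intersections with $\Gr^\lambda$.

\begin{definition}
The form $K$ is \emph{compatible} if the cyclically consecutive $r\times r$ minors of $\lambda$ are nonzero and $V\mapsto V^K$ permutes the $D_i$.

It is a \emph{band form} if there is a map $\rho(a)=c\pm a$ such that $K(e_a,e_b)=0$ unless $b$ is within $r/2$ of $\rho(a)$ modulo $2n$, and the extreme entries $K(e_a,e_{\rho(a)\pm r/2})$ are nonzero. A band form is \emph{alternating} if the numbers $(-1)^aK(e_a,e_{\rho(a)\pm r/2})$ all have the same sign.
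\end{definition}

\begin{theorem}\label{thm:band}
Every band form is compatible. If the rank of $K$ exceeds $r+2$, then conversely a compatible form is a band form. Modulo $2n$, the map $\rho$ is the identity, the half-turn $a\mapsto a+n$, or a reflection.
\end{theorem}

Both forms in~\eqref{eq:two} are alternating band forms. To list the others of corank at most two, take a periodic sequence $x\in(0,1)^m$ whose sum is an integer $k-1$, and set
\begin{equation}\label{eq:A}
(A_xz)_b=\frac{z_{b-1}}{\sin\pi x_{b-1}}-(\cot\pi x_{b-1}+\cot\pi x_b)\,z_b+\frac{z_{b+1}}{\sin\pi x_b}.
\end{equation}
Choose angles $\theta_i$ with $\theta_{i+1}-\theta_i=\pi x_i$. The kernel of $A_x$ is the plane $\lambda(x)$ spanned by $(\cos\theta_i)$ and $(\sin\theta_i)$.

\begin{proposition}\label{prop:five}
Up to a scalar, a positive rescaling of the coordinates and a cyclic shift, the alternating band forms of corank $0$ and $2$ are respectively
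\[ \sum_{a=1}^{2n}(-1)^ay_az_{\rho(a)}\qquad\text{and}\qquad\sum_{a=1}^{2n}(-1)^ay_a(A_xz)_{\rho(a)}, \]
with $\rho$ and $x$ as in the following table.
\[
\begin{array}{c|c|c|c}
r&\rho(a)&\text{condition on }x&\text{symmetry of }g\\ \hline
0&1-a&&g(i)+g(1-i)=2n+1\\
0&a+n&&g(g(i)-n)=i+n\\
2&a&x_i=1/2&g(g(i))=i+2n\\
2&a+n&x_{i+n}=1-x_i&g(g(i)-n)=i+n\\
2&-a&x_{-1-i}=1-x_i&g(i)+g(-1-i)=2n-1
\end{array}
\]
\end{proposition}

The last column will be used in Theorem~\ref{thm:main}. The first row is Karpman's form, the second was studied by Shevchenko~\cite{She}, and the third is $\Omega$. To our knowledge the last two rows are new.

\begin{example}\label{ex:run}
Our running example is the fourth row with $n=3$ and $x=(t,t,t,1-t,1-t,1-t)$. With $c=2\cos\pi t$, the form is a multiple of
\[\begin{bmatrix}0&0&-1&0&-1&0\\0&0&0&1&c&1\\1&0&0&0&-1&-c\\0&-1&0&0&0&1\\1&-c&1&0&0&0\\0&-1&c&-1&0&0\end{bmatrix}.\]
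\end{example}

For $g$ of type $(\kappa,m)$, the \emph{positroid polytope} $P_g$ is the set of $x\in[0,1]^m$ with sum $\kappa$ such that
\[ x_a+\dots+x_b\leq\#\{i: a\leq i\leq b<g(i)\}\qquad\text{for }a\leq b<a+m. \]
Our main result answers all three questions for all five families.

\begin{theorem}\label{thm:main}
Let $K$ be one of the forms in Proposition~\ref{prop:five}. Let $\Pi_f$ be a cell of $\Gr_{\geq0}(n+r/2,2n)$, and put $g=f-r/2$.
\begin{enumerate}
\item $H_K$ meets $\Pi_f$ cleanly.
\item $H_K\cap\Pi_f$ is empty or homeomorphic to an open ball.
\item It is nonempty if and only if $g$ is a bounded affine permutation with the symmetry in the table and, when $r=2$, the point $x$ lies in the relative interior of $P_g$.
\end{enumerate}
\end{theorem}

The condition on $x$ is invisible for electrical networks, where it always holds. In the new families it makes the cell decomposition change with the form.

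\begin{example}
In the running example, consider the six cells of codimension one in $\Gr_{\geq0}(4,6)$. They have $g(j)=j+4$ and $g(j+1)=j+3$ for one residue $j$, and $g(i)=i+3$ otherwise. All six are symmetric, and the condition on $x$ is $x_{j+1}+x_{j+2}+x_{j+3}<2$. So $H_K$ meets all six when $|c|<1$, and five of them when $1\leq|c|<2$.
\end{example}

The main tool is an answer to the same three questions for the linear condition of containing $\lambda(x)$. We use the notation $g^*=g^{-1}+m$ and $\alt(y)_i=(-1)^iy_i$. We write $V^A$ for the orthogonal complement of $V$ under the symmetric form $A_x(y,z)=\sum_b y_b(A_xz)_b$.

\begin{theorem}\label{thm:fiber}
Let $g$ have type $(\kappa,m)$ and satisfy $i<g(i)<i+m$ for all $i$. For $x\in(0,1)^m$ with sum $\kappa$, let
\[ Z_g(x)=\{V\in\Pi_{g+1}: V\supseteq\lambda(x)\}. \]
Then $Z_g(x)$ is nonempty if and only if $x$ lies in the relative interior of $P_g$. In that case it is a clean intersection of $\Pi_{g+1}$ with $\Gr^{\lambda(x)}$, and is diffeomorphic to an open ball of dimension $\dim\Pi_g-\dim P_g$. The map $V\mapsto\alt(V^A)$ takes $Z_g(x)$ onto $Z_{g^*}(1-x)$.
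\end{theorem}

Finally, we show that the hypotheses of Theorem~\ref{thm:main} cannot simply be dropped.

\begin{theorem}\label{thm:limits}
(a) There is an alternating band form of corank $4$ on $\R^8$ whose maximal isotropic subspaces meet a positroid cell in exactly two points.

(b) Every real algebraic set is homeomorphic to $H_K\cap\Pi_f$ for some $k$, $m$, $f$ and some skew form $K$.
\end{theorem}

\section{Background}

\subsection{Positroid cells}

The $i$th \emph{column} $c_i$ of $V$ is the functional $y\mapsto y_i$ on $V$. A totally nonnegative $V$ lies in $\Pi_f$ when $f(i)$ is the least $j\geq i$ with $c_i\in\Span(c_{i+1},\dots,c_j)$. We call $i$ a \emph{loop} if $f(i)=i$, a \emph{coloop} if $f(i)=i+m$, and a \emph{lollipop} in either case. Let $s_i$ be the affine permutation exchanging $i-1$ and $i$. We use the following standard facts; see~\cite{Pos,KLS,Lam16}.

\begin{itemize}
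\item[(P1)] With $\perp$ the Euclidean complement, $V\mapsto\alt(V^\perp)$ maps $\Pi_f$ onto $\Pi_{f^*}$ and exchanges complementary Pl\"ucker coordinates. A cyclic shift conjugates $f$ by the shift. The reflection $i\mapsto c-i$ replaces $f$ by $i\mapsto c-f^{-1}(c-i)$. Positive rescaling of coordinates preserves each cell.
\item[(P2)] Deleting a coloop, and negating the later coordinates, identifies a cell with a cell of $\Gr_{\geq0}(k-1,m-1)$. If $f(i)=i+1$, deleting column $i+1$ identifies the points of $\Pi_f$ having $c_i=c_{i+1}$ with a cell of $\Gr_{\geq0}(k,m-1)$.
\item[(P3)] A vector of $V\in\Gr_{\geq0}(k,m)$ changes sign at most $k-1$ times along $y_1,\dots,y_m$~\cite{GK}. If it has no zero entry, the same bound holds along $y_1,\dots,y_{m+1}$, by parity.
\item[(P4)] For $t>0$, let $a_i(t)$ replace $y_i$ by $y_i+ty_{i-1}$. If $f(i-1)<f(i)$, then $a_i(t)$ maps $\Pi_f$ into itself. Otherwise $(t,V)\mapsto a_i(t)V$ is a diffeomorphism $\R_{>0}\times\Pi_f\to\Pi_{fs_i}$.
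\item[(P5)] There is a diffeomorphism $\R^N\to\Pi_f$ in which each nonzero $\Delta_I$ is a positive sum of exponentials of linear forms. If $I$ is the lexicographically first or last basis for a cyclic shift of the usual order, the sum has one term~\cite{MS}. A point of $\overline{\Pi_f}$ at which all these minors are nonzero lies in $\Pi_f$.
\end{itemize}

The polytope $P_g$ is the convex hull of the indicator vectors of the bases of the matroid of $\Pi_g$. Equivalently, it is cut out of the nonnegative vectors of sum $\kappa$ by $\sum_{j\in J}x_j\leq\rk J$ for all subsets $J$. See~\cite{ARW}.

\subsection{The area form}\label{sec:area}

We need to let entries of $x$ equal $0$ or $1$. Let $x\in[0,1]^m$ have integer sum $\kappa$, and choose $\theta_i$ as before. Let $W(x)$ be the space of sequences with $y_{i+m}=(-1)^\kappa y_i$ such that $y_{i+1}=y_i$ if $x_i=0$ and $y_{i+1}=-y_i$ if $x_i=1$.

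A \emph{sinusoid} is a linear combination of $\cos\theta$ and $\sin\theta$. Each $y\in W(x)$ has an \emph{interpolation} $\hat y$, which is continuous, is a sinusoid on each $[\theta_i,\theta_{i+1}]$, and satisfies $\hat y(\theta_i)=y_i$ and $\hat y(\theta+\kappa\pi)=(-1)^\kappa\hat y(\theta)$. It is unique except on intervals of length $\pi$. Put
\[ \langle u,w\rangle=\int_0^{\kappa\pi}(uw-u'w')\,d\theta,\qquad A_x(y,z)=\langle\hat y,\hat z\rangle. \]
If $w$ is a sinusoid on $[\alpha,\beta]$, integration by parts gives
\begin{equation}\label{eq:parts}
\int_\alpha^\beta(uw-u'w')\,d\theta=u(\alpha)w'(\alpha)-u(\beta)w'(\beta).
\end{equation}
So intervals with $x_i\in\{0,1\}$ contribute nothing to $A_x$. When there are none, $A_x(y,z)$ is the sum of $y_b$ times the jump of $\hat z'$ at $\theta_b$, and that jump is~\eqref{eq:A}.

If $x_i\in\{0,1\}$, we may \emph{delete} the index $i$. This means forgetting $y_{i+1}$ and, if $x_i=1$, negating the later coordinates. Deletion preserves $W$, $\lambda$ and $A$. It follows that the kernel of $A_x$ is $\lambda(x)$. It also follows that, if $N$ entries of $x$ lie in $(0,1)$, then
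\begin{equation}\label{eq:dim}
\dim V+\dim V^A=N+2\qquad\text{for }\lambda(x)\subseteq V\subseteq W(x).
\end{equation}
Shifts and reflections, applied to both $x$ and the sequences, preserve $A$. By~\eqref{eq:A},
\begin{equation}\label{eq:alt}
A_{1-x}(\alt y,\alt z)=-A_x(y,z).
\end{equation}
A \emph{pair} is $\xi=(x,V)$ with $\lambda(x)\subseteq V\subseteq W(x)$. Its \emph{dual} is $\xi^*=(1-x,\alt V^A)$. Duality is an involution, and it commutes with deletion, shifts and reflections.

\section{Proof of Theorem~\ref{thm:band} and Proposition~\ref{prop:five}}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Let $2d$ be the rank of $K$, and let $\bar e_i$ be the image of $e_i$ in the symplectic space $\R^{2n}/\lambda$. The condition on the minors of $\lambda$ says that any $2d$ consecutive $\bar e_i$ form a basis. Assume this, and put $E_i=\Span(\bar e_i,\dots,\bar e_{i+d-1})$.

The divisors $D_i$ are, in some order, the sets of $V$ for which $V/\lambda$ meets $E_i$ nontrivially. Such a set determines $E_i$. Moreover, $V^K/\lambda$ meets $E_i$ if and only if $V/\lambda$ meets $E_i^K$. So $K$ is compatible exactly when $E\mapsto E^K$ permutes the $E_i$.

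Suppose $K$ is a band form. Its rows give a recurrence of order $r$ for the vectors of $\lambda$, with nonzero extreme coefficients. So a vector of $\lambda$ with $r$ consecutive zeros vanishes, which is the condition on minors. The zero entries of $K$ make each $E_i$ orthogonal to some $E_j$. Thus $K$ is compatible.

Conversely, suppose $E_i^K=E_{\pi(i)}$ and $d-1>r/2$. If $i$ and $j$ are at cyclic distance $\delta\leq d$, then $\dim(E_i\cap E_j)=d-\delta$. If $\delta>d$, the two windows of indices omit two arcs of total length $r$, and $E_i\cap E_j$ is isomorphic to the space of vectors of $\lambda$ vanishing on both arcs. One arc has length at least $r/2$, so this space has dimension at most $r/2<d-1$.

Hence the $E_i$ are distinct, and $\dim(E_i\cap E_j)=d-1$ exactly when $j=i\pm1$. Complementation preserves these dimensions, so $\pi$ is a rotation or a reflection.

The relations $K(E_i,E_{\pi(i)})=0$ now kill $2d-1$ consecutive diagonals or antidiagonals of $K$, and leave a band of $r+1$. If an extreme entry in row $a$ vanished, then $\bar e_a$ would be orthogonal to $2d$ consecutive vectors and hence zero. So $K$ is a band form. Finally, if $\rho(a)=a+c$, skew-symmetry forces $c\equiv-c$.
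\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:five}]
The listed forms have the required shape and signs, and those of corank $0$ are skew by inspection. Those of corank $2$ are
\begin{equation}\label{eq:phi}
K(y,z)=A_x(\varphi y,z),\qquad(\varphi y)_{\rho(a)}=(-1)^ay_a.
\end{equation}
Here $\sum x_i=n$, so $\varphi^2=1$ in all three cases. By~\eqref{eq:alt} and the condition on $x$, we have $A_x(\varphi y,\varphi z)=-A_x(y,z)$. So $K$ is skew, with kernel $\lambda(x)$.

Now let $K$ be any alternating band form. If $\rho(a)=c-a$, then $c+r/2$ is odd, because $K(e_a,e_a)=0$. A cyclic shift changes $c$ by $2$, so we may take $\rho$ as in the table. If $r=0$, then $\rho$ is not the identity, and a rescaling makes all nonzero entries $\pm1$.

Let $r=2$, and let $\lambda_b\in\R^2$ be the columns of a basis of $\lambda$. Row $a$ of $K$ is a relation among $\lambda_{b-1},\lambda_b,\lambda_{b+1}$ for $b=\rho(a)$, whose outer coefficients have the same sign. So all $\det(\lambda_b,\lambda_{b+1})$ have one sign, which we take to be positive. Rescaling the coordinates to make the $\lambda_b$ unit vectors gives $\lambda=\lambda(x)$.

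The three-term relations are unique up to scale. Therefore $K(y,z)=A_x(\varphi y,z)$, where $\varphi e_a=\gamma_ae_{\rho(a)}$ and the $\gamma_a$ alternate in sign. Up to a scalar, $A_x$ is the only symmetric cyclically tridiagonal form with kernel $\lambda$. So, up to a scalar, $\varphi$ does not depend on the chosen basis of $\lambda$.

Since $K$ is skew, $\varphi\lambda=\lambda$ and $\varphi$ is skew-adjoint for $A_x$. The diagonal map $\varphi^2$ is then self-adjoint, and $A_x(e_a,e_{a+1})\neq0$, so $\varphi^2$ is a scalar. Normalize it to be $\pm1$, and redo the construction with a basis of $\lambda$ in which $\varphi|_\lambda$ is orthogonal.

One orthogonal map now takes $\lambda_{\rho(a)}$ to $\gamma_a\lambda_a$ for every $a$. Hence $|\gamma_a|=1$, and the angle between $\lambda_{\rho(a)}$ and $\lambda_{\rho(a+1)}$ is $\pi(1-x_a)$. This is the condition in the table.
\end{proof}

\section{Subspaces containing $\lambda(x)$}

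We prove Theorem~\ref{thm:fiber} by letting $x$ vary. If $g$ has type $(\kappa,m)$ and no lollipops, put
\[ \X_g=\{(x,V): x\in(0,1)^m,\ \textstyle\sum x_i=\kappa,\ V\in Z_g(x)\}. \]
It helps to think of $x_i$ as the gap between coordinates $i$ and $i+1$. Then $g$ permutes the gaps: it sends the gap just after $i$ to the gap just before $f(i)$, where $f=g+1$.

For general $g$, let $\bar g$ be obtained by deleting the lollipops. Let $\X_g$ consist of the pairs with $x_i=0$ at loops and $x_i=1$ at coloops which lie in $\X_{\bar g}$ after those indices are deleted. If every index is a lollipop, $\X_g$ is the single pair $(x,W(x))$.

Each $\X_g$ is a smooth manifold. To see this, assume there are no lollipops. Let $\mathcal T$ be the set of $(V,\Lambda)$ in which $V\in\Pi_{g+1}$ and $\Lambda$ is a $2\times m$ matrix with rows in $V$, with positive consecutive minors, and whose columns turn through $\kappa\pi$ in a period. This is an open subset of a vector bundle over $\Pi_{g+1}$. Normalizing the lengths of the columns and the direction of the first one gives
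\begin{equation}\label{eq:slice}
\mathcal T\cong\R_{>0}^m\times SO(2)\times\X_g.
\end{equation}

\begin{lemma}\label{lem:turn}
Let $V\in\Gr_{\geq0}(k,m)$, and let $\Lambda$ be a $2\times m$ matrix with rows in $V$. Suppose its columns are nonzero and have arguments $\theta_j$ with $|\theta_{j+1}-\theta_j|<\pi$ and $\theta_{j+m}=\theta_j+(k-1)\pi$. Then $\theta_{j+1}\geq\theta_j$ for all $j$, with equality exactly when the columns $c_j$ and $c_{j+1}$ of $V$ are proportional.
\end{lemma}

\begin{proof}
For each $\phi$, some vector of $V$ has the signs of $(\sin(\theta_j-\phi))_j$. The average over $\phi$ of its number of sign changes in a period is $\frac1\pi\sum_j|\theta_{j+1}-\theta_j|$. By (P3) this is at most $k-1$, so no increment is negative.

If $c_j$ and $c_{j+1}$ are proportional, the $j$th increment is zero. If they are independent and the increment is zero, a small change of the rows of $\Lambda$ within $V$ makes it negative, which is impossible.
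\end{proof}

We build pairs with the following moves. Let $\xi^\circ=(x^\circ,V^\circ)$ be a pair, and let
\begin{equation}\label{eq:range}
0<s<\min(x^\circ_{i-1},\,1-x^\circ_i).
\end{equation}
Define $L_i^s\xi^\circ=(x,V)$ as follows. Replace $\theta^\circ_i$ by $\theta_i=\theta^\circ_i-\pi s$, so that $x_{i-1}=x^\circ_{i-1}-s$ and $x_i=x^\circ_i+s$. For $y^\circ\in V^\circ$, take any sinusoid $h$ with $h(\theta_{i-1})=y^\circ_{i-1}$ and $h(\theta^\circ_i)=y^\circ_i$, and replace $y^\circ_i$ by $h(\theta_i)$. The resulting vectors form $V$.

If $x^\circ_{i-1}=1$, the new coordinate $y_i$ is free. Otherwise
\begin{equation}\label{eq:L}
y_i=\frac{\sin(\pi x_{i-1})\,y^\circ_i+\sin(\pi s)\,y^\circ_{i-1}}{\sin(\pi x^\circ_{i-1})},
\end{equation}
which is a positive rescaling followed by some $a_i(t)$. The mirror image of this move is $R_i^s$. It increases $\theta_i$ by $\pi s$ and uses the coordinates $i$ and $i+1$.

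\begin{proposition}\label{prop:bridge}
Suppose $i-1$ and $i$ are not lollipops of $g$.
\begin{enumerate}
\item If $g(i-1)<g(i)$ and $g^\circ=gs_i$, then $(s,\xi^\circ)\mapsto L^s_i\xi^\circ$ is a diffeomorphism onto $\X_g$ from the set of $(s,\xi^\circ)\in\R\times\X_{g^\circ}$ satisfying~\eqref{eq:range}.
\item If $g^{-1}(i-1)<g^{-1}(i)$, the mirror statement holds with $g^\circ=s_ig$ and $R_i^s$.
\end{enumerate}
\end{proposition}

\begin{proof}
The second statement is the reflection of the first. For the first, we may delete the lollipops of $g$. Put $f=g+1$. The only possible lollipops of $g^\circ$ are a loop at $i$, which occurs when $f(i-1)=i+1$, and a coloop at $i-1$, which occurs when $f(i)=i+m$.

Suppose first that $f(i)<i+m$. Then $fs_i=g^\circ+1$ is bounded, and the subspaces occurring in $\X_{g^\circ}$ lie in $\Pi_{fs_i}$; in the loop case this uses (P2). By~\eqref{eq:L} and (P4), the move lands in $\X_g$.

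Conversely, let $(x,V)\in\X_g$. By (P4), $V=a_i(t)V'$ for unique $t>0$ and $V'\in\Pi_{fs_i}$. Let $u_j$ be the unit vector of argument $\theta_j$. Applying $a_i(-t)$ to $\lambda(x)$ replaces $u_i$ by $u_i-tu_{i-1}$, whose argument $\theta^\circ_i$ lies strictly between $\theta_i$ and $\theta_{i-1}+\pi$. Lemma~\ref{lem:turn}, applied to $V'$, gives $\theta^\circ_i\leq\theta_{i+1}$, with equality exactly in the loop case. Rescaling coordinate $i$ of $V'$ gives the unique preimage of $(x,V)$.

Now suppose that $f(i)=i+m$, so that $e_i\in V$ for all $V\in\Pi_f$. Deleting this coloop identifies $\Pi_f$ with a smaller cell and merges the gaps $i-1$ and $i$. The smaller cell permutes the gaps by $g^\circ$ with its coloop $i-1$ deleted. The move $L_i^s$ reinserts the free coordinate $y_i$, so it lands in $\X_g$.

Conversely, for $(x,V)\in\X_g$, the merged gap has angle $\pi(x_{i-1}+x_i-1)$ after the deletion. By Lemma~\ref{lem:turn}, this is nonnegative, and it is zero exactly in the loop case. So $(x,V)$ has a unique preimage, with $s=1-x_{i-1}$.

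In both cases the map and its inverse are given by smooth formulas.
\end{proof}

\begin{lemma}\label{lem:dual}
For any pair $\xi^\circ$ and any $s$ satisfying~\eqref{eq:range}, we have $(L_i^s\xi^\circ)^*=R_i^s\big((\xi^\circ)^*\big)$.
\end{lemma}

\begin{proof}
Write $L_i^s\xi^\circ=(x,V)$. For $z^\circ\in(V^\circ)^A$, take any sinusoid through $(\theta^\circ_i,z^\circ_i)$ and $(\theta_{i+1},z^\circ_{i+1})$, and replace $z^\circ_i$ by its value at $\theta_i$. Let $U$ be the space of resulting vectors $z$. Since $\alt$ turns this operation into $R_i^s$, we must show that $U=V^A$.

Let $y\in V$ come from $y^\circ$. Choose the interpolations of $y^\circ$ and $z^\circ$ using the sinusoids that define $y$ and $z$. Then $\hat y-\hat y^\circ$ is supported on $[\theta_i,\theta_{i+1}]$, where $\hat z$ is a sinusoid. Likewise $\hat z-\hat z^\circ$ is supported on $[\theta_{i-1},\theta^\circ_i]$, where $\hat y^\circ$ is a sinusoid. By~\eqref{eq:parts},
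\[ \langle\hat y,\hat z\rangle=\langle\hat y^\circ,\hat z\rangle=\langle\hat y^\circ,\hat z^\circ\rangle=0. \]
So $U\subseteq V^A$.

The dimension of $V$ exceeds that of $V^\circ$ by one if $x^\circ_{i-1}=1$, and equals it otherwise. The same holds for $U$ and $(V^\circ)^A$, with the condition $x^\circ_i=0$. Now~\eqref{eq:dim} gives $U=V^A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
We prove two statements for all bounded $g$, by induction on $\dim\Pi_g$.
\begin{itemize}
\item[(i)] $\X_g$ is diffeomorphic to the relative interior of a polytope $Q_g$ of dimension $\dim\Pi_g$, in such a way that $x$ is an affine map with $x(Q_g)=P_g$.
\item[(ii)] Duality maps $\X_g$ to $\X_{g^*}$.
\end{itemize}
Both are trivial if every index is a lollipop. Otherwise, delete the lollipops and choose $i$ with $g(i-1)<g(i)$. Put $g^\circ=gs_i$. Since $g^*=s_i(g^\circ)^*$, statement (ii) follows from Proposition~\ref{prop:bridge} and Lemma~\ref{lem:dual}.

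For (i), let $Q_g$ be the set of $(s,p)\in\R\times Q_{g^\circ}$ with $0\leq s\leq\min(x^\circ_{i-1},1-x^\circ_i)$, where $x^\circ=x(p)$. Put $x=x^\circ+s(e_i-e_{i-1})$. In view of Proposition~\ref{prop:bridge}, it remains to show that $x(Q_g)=P_g$.

By (P4), the matroid of $g$ is obtained from that of $g^\circ$ by adding a generic multiple of column $i-1$ to column $i$. Its bases are the old bases, together with the sets obtained by replacing $i-1$ by $i$ in an old basis that contains $i-1$ and not $i$. Hence $P_g\subseteq x(Q_g)$.

For the reverse inclusion, write $x(J)=\sum_{j\in J}x_j$, and let $\rk^\circ$ be the old rank function. If $i\in J$ and $i-1\notin J$, the two upper bounds on $s$ give
\[ x(J)\leq\min\big(\rk^\circ(J\cup\{i-1\}),\ \rk^\circ(J\setminus\{i\})+1\big)=\rk J. \]
For every other $J$, we have $x(J)\leq x^\circ(J)\leq\rk^\circ J\leq\rk J$. This proves (i).

By (i), $Z_g(x)$ is a fiber of an affine map from the relative interior of $Q_g$ onto the relative interior of $P_g$. This gives the criterion for nonemptiness and the shape of $Z_g(x)$. Statement (ii) gives the duality.

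Finally, (i) and~\eqref{eq:slice} show that the map $(V,\Lambda)\mapsto\Lambda$ has constant rank on $\mathcal T$. The tangent space to a fiber is therefore the kernel of the differential. That kernel is $T_V\Pi_{g+1}\cap T_V\Gr^{\lambda(x)}$, so the intersection is clean.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We prove parts (2) and (3) in each corank, and then part (1). Throughout, $m=2n$.

\subsection{Corank zero}\label{sec:zero}

Here $V^K$ is obtained from $\alt(V^\perp)$ by applying $\rho$ to the indices. By (P1), the involution $V\mapsto V^K$ permutes the cells, and it preserves $\Pi_f$ exactly when $f$ has the symmetry in the table. So that symmetry is necessary.

Assume it holds. Let $I_1,\dots,I_{2m}$ be the first and last bases from (P5), for the $m$ cyclic shifts of the order. Put
\[ \Phi=\frac{\sum_I\Delta_I}{(\Delta_{I_1}\cdots\Delta_{I_{2m}})^{1/2m}}. \]
The involution permutes the $I_a$, so it preserves $\Phi$. By (P5), $\Phi$ is proper on $\Pi_f$ and is a positive sum of exponentials of linear forms. Properness forces these forms to span the dual space, so the Hessian of $\Phi$ is positive definite. Thus $\Phi$ has exactly one critical point, which is a nondegenerate minimum and is fixed by the involution.

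The fixed locus $F=H_K\cap\Pi_f$ is therefore a nonempty closed submanifold. At a point of $F$, the invariant covector $d\Phi$ kills the $(-1)$-eigenspace of the involution. So every critical point of $\Phi|_F$ is critical for $\Phi$. A manifold carrying a proper positive function whose only critical point is a nondegenerate minimum is an open ball.

\subsection{Corank two}

Define an involution $\sigma$ on pairs by taking the dual and then applying $\rho$. By statement (ii) above, $\sigma$ maps $\X_g$ to some $\X_{\sigma g}$. By (P1), $\sigma g=g$ exactly when $g$ has the symmetry in the table. When $x$ satisfies the condition in the table,~\eqref{eq:phi} gives $V^K=\varphi(V^A)$, and so $\sigma(x,V)=(x,V^K)$.

An isotropic $V\in\Pi_f$ contains $\lambda(x)$, so its consecutive columns are independent. Thus $g=f-1$ is bounded and has no lollipops, and $V\in Z_g(x)$. The conditions in part (3) are therefore necessary. If they hold, then $\sigma$ is an involution of the open ball $Z_g(x)$, and it has a fixed point by Smith's theorem~\cite{Smi}. This proves part (3).

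For $\Omega$, part (2) follows from the main theorem of~\cite{CGS} and Lam's cell decomposition~\cite{Lam18}. For the two new families, $H_K\cap\Pi_f$ is a fiber of $x$ on the fixed locus $\X_g^\sigma$. Part (2) then follows from the next proposition, because such a fiber is a relatively open convex set.

\begin{proposition}\label{prop:sym}
Let $\rho$ be $a\mapsto a+n$ or $a\mapsto-a$, and let $g$ be a bounded affine permutation with $\sigma g=g$. Then $\X_g^\sigma$ is homeomorphic to the relative interior of a polytope, in such a way that $x$ is affine.
\end{proposition}

\begin{proof}
We use induction on $\dim\Pi_g$, for all $n$ at once. If every index is a lollipop, $\X_g$ is a point. Otherwise we delete the lollipops. They come in pairs exchanged by $\sigma$, so the type of the symmetry does not change. For the half-turn with $n=1$, we have $V=\R^2$, and $\X_g^\sigma=\X_g$ is an interval with coordinate $x_1$. We exclude this case from now on.

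Choose $i$ with $g(i-1)<g(i)$, and put $j=\rho(i)$. Write $L^s=L_i^s$ and $M^s=\sigma L^s\sigma$. By Lemma~\ref{lem:dual}, $M^s$ is $L_j^s$ for the reflection and $R_j^s$ for the half-turn. Correspondingly, $\sigma(gs_i)$ is $gs_j$ or $s_jg$.

We will find a symmetric $g^\circ$ of smaller dimension and a homeomorphism
\begin{equation}\label{eq:step}
\{(s,\xi^\circ)\in\R\times\X^\sigma_{g^\circ}:0<s<\min(x^\circ_{i-1},1-x^\circ_i)\}\longrightarrow\X_g^\sigma
\end{equation}
under which $x-x^\circ$ is $s$ times a constant vector. This will complete the induction.

\emph{Case 1: $j\equiv i$.} Then $\rho$ is the reflection and $M^s=L^s$. Take $g^\circ=gs_i$. In the coordinates of Proposition~\ref{prop:bridge}, $\sigma$ acts by $(s,\xi^\circ)\mapsto(s,\sigma\xi^\circ)$. This gives~\eqref{eq:step}.

In the remaining cases $j\not\equiv i,i\pm1$. So the two moves change disjoint entries of $x$, and neither changes a coordinate that the other uses. Hence they commute. For symmetric $x^\circ$, they are allowed for the same values of $s$.

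\emph{Case 2: $j\not\equiv i$, and either $\rho$ is the reflection or $gs_i\neq s_jg$.} By symmetry, $g$ satisfies the hypothesis of Proposition~\ref{prop:bridge} for the move $M$. So does $gs_i$. Indeed, $j-1$ and $j$ are not lollipops of $gs_i$. For the reflection, the values at $j-1$ and $j$ are unchanged. For the half-turn, $s_i$ reverses the order of $g^{-1}(j-1)$ and $g^{-1}(j)$ only if $gs_i=s_jg$.

Let $g^\circ$ be $gs_is_j$ for the reflection and $s_jgs_i$ for the half-turn. Applying Proposition~\ref{prop:bridge} twice, each point of $\X_g$ is uniquely $L^sM^{s'}\xi^\circ$ with $\xi^\circ\in\X_{g^\circ}$. The involution acts by $(s,s',\xi^\circ)\mapsto(s',s,\sigma\xi^\circ)$. Its fixed points give~\eqref{eq:step}.

\emph{Case 3: $\rho$ is the half-turn and $gs_i=s_jg$.} Call this symmetric permutation $g^\circ$. It sends $i-1$ and $i$ to $j$ and $j-1$ modulo $m$, so it has no lollipops. The two moves therefore act by invertible linear maps. They extend to commuting flows, defined for positive and negative $s$ as long as $x$ stays in $(0,1)^m$, and $\sigma$ conjugates one flow to the other.

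In positive time, each flow maps $\X_{g^\circ}$ into $\X_g$ by Proposition~\ref{prop:bridge}, and preserves $\X_g$ by (P4). So $(s,\xi^\circ)\mapsto L^sM^s\xi^\circ$ is a continuous map as in~\eqref{eq:step}. It is injective. For if a point $\xi$ had preimages with times $s<s'$, then $L^{-s}M^{-s}\xi$ would lie in $\X_{g^\circ}$, and also in $\X_g$, being obtained from $L^{-s'}M^{-s'}\xi$ by flowing forward.

For $\eta\in\X_g$, let $u(\eta)>0$ be the time at which $L^{-u}\eta$ lies in $\X_{g^\circ}$. This is a continuous function of $\eta$. Fix $\xi\in\X_g^\sigma$ and put $b=u(\xi)$. By symmetry, $M^{-b}\xi\in\X_{g^\circ}$, and $M^{-s}\xi\in\X_g$ for $0\leq s<b$. The pair $\xi(s)=L^{-s}M^{-s}\xi$ is defined and fixed by $\sigma$ for $0\leq s\leq b$. For $s<b$, put
\[ w(s)=u(M^{-s}\xi)-s. \]
Then $w(0)>0$. We have $\xi(s)\in\X_g$ if $w(s)>0$, and $\xi(s)\in\X_{g^\circ}$ if $w(s)=0$.

Suppose $w>0$ on all of $[0,b)$. Then the subspace in $\xi(b)$ is totally nonnegative, being a limit of such subspaces. Since $M^{-b}\xi=L^b\xi(b)$, equation~\eqref{eq:L} and (P4) give $g^\circ(i-1)<g^\circ(i)$, which is false. So $w$ has a first zero $s_0$, and $(s_0,\xi(s_0))$ is a preimage of $\xi$.

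If $w(s)\geq0$ for some $s>s_0$, flowing forward from $\xi(s)$ would put $\xi(s_0)$ in $\X_g$. Hence $w$ changes sign at $s_0$ and has no other zero. It follows that $s_0$ depends continuously on $\xi$, so~\eqref{eq:step} is a homeomorphism.
\end{proof}

\subsection{Clean intersection}

Let $V\in H_K\cap\Pi_f$, and let $\psi:V\to\R^m/V$ be a tangent vector to the Grassmannian. Contraction with $K$ sends $v_1\wedge\dots\wedge v_k$ to a combination of independent wedges with coefficients $\pm K(v_p,v_q)$. Differentiating, we see that $\psi$ is tangent to $H_K$ exactly when
\[ K(\psi v,w)+K(v,\psi w)=0\qquad\text{for all }v,w\in V. \]
Taking $v\in\lambda$ and using $V^K=V$ shows that such a $\psi$ vanishes on $\lambda$. So these $\psi$ are exactly the tangent vectors to $\Gr^\lambda$ that are fixed by the involution.

Put $Z=\Pi_f\cap\Gr^\lambda$. If $r=0$, then $Z=\Pi_f$. If $r=2$, then $Z$ is a clean intersection by Theorem~\ref{thm:fiber}. In both cases, $T_V\Pi_f\cap T_VH_K$ is the fixed part of $T_VZ$. The fixed locus of a smooth involution of $Z$ is a submanifold with exactly this tangent space. This proves part (1) and completes the proof of Theorem~\ref{thm:main}.\qed

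\section{Proof of Theorem~\ref{thm:limits}}

\begin{proof}[Proof of (a)]
Let $z_1,\dots,z_8$ be the columns of
\[\begin{bmatrix}1&1&1&1&0&0&-2&-2\\0&0&1&1&1&1&1&1\\2&1&4&2&0&0&-6&-1\\0&0&2&1&3&2&6&1\end{bmatrix},\]
and set $z_{a+8}=-z_a$. Put $\omega(u,v)=u_1v_4+u_2v_3-u_3v_2-u_4v_1$ and $K(e_a,e_b)=(-1)^{a+b}\omega(z_a,z_b)$. Then $K$ has corank $4$, and $\omega(z_a,z_b)=0$ when $a+b\equiv2,3,4\pmod 8$. For $a=1,\dots,8$,
\[ \omega(z_a,z_{5-a})=-1,1,-1,1,-5,2,-2,5,\qquad\omega(z_a,z_{9-a})=-1,5,-2,1,-1,2,-5,1. \]
So $K$ is an alternating band form with $\rho(a)=7-a$.

Isotropic $6$-planes $V$ correspond to Lagrangian planes $L\subset\R^4$, and the columns of $\alt(V^\perp)$ are the images of the $z_a$ in $\R^4/L$. The Lagrangian planes $u_1=u_2=0$ and $u_3=u_4=0$ give the top two rows and the bottom two rows of the matrix. Both lie in the cell of $\Gr_{\geq0}(2,8)$ with parallel classes $12|34|56|78$.

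Any $L$ giving a point of this cell meets the four projective lines $\Span(z_{2j-1},z_{2j})$. The first three are pairwise skew and lie on the quadric $2u_1u_4=u_2u_3$. The fourth meets the quadric in exactly two points. A line meeting the first three belongs to the opposite ruling, so exactly two lines meet all four. By (P1), $H_K$ meets the dual cell in exactly two points.
\end{proof}

\begin{proof}[Proof of (b)]
Substitute $u-1/u$ for each coordinate and clear denominators. The algebraic set becomes the set of positive solutions of equations $P=Q$, where $P$ and $Q$ are nonzero polynomials with nonnegative coefficients.

Next, give names to the constants and intermediate results used in evaluating $P$ and $Q$, making copies of variables where necessary. We obtain a homeomorphic solution set for a system in positive variables whose equations have the forms $u=c$, $u=v$, $u+v=w$ and $uv=w$. We may arrange that no variable occurs twice in an equation, and that no variable is assigned two constants.

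Divide the coordinates of $\R^m$ into consecutive blocks. Use one block with entry $(1)$, a block with entries $(1,u)$ for each variable, and a block with entries $(1,p,q)$ for each equation in three variables. Let $V$ be spanned by the vectors supported on the individual blocks with these entries. As the entries range over the positive reals, $V$ ranges over a positroid cell.

Isotropy imposes one bilinear equation for each pair of blocks, and these equations can be chosen freely through $K$. The equations $u=c$ and $u=v$ already have this form. For $u+v=w$, we use $p=u$, $q=v$ and $p+q=w$. For $uv=w$, we use $p=u$, $q=w$ and $pv=q$. Between all other pairs of blocks we take $K$ to be zero.
\end{proof}

\section{Comparison with other work}

\subsection{Symmetric loci and the Ising model}

In corank zero the involution permutes the Pl\"ucker coordinates, and the cell decompositions are not new. They appear in the work of Karpman~\cite{Kar} and Shevchenko~\cite{She}. Tessler~\cite{Tes} studies the fixed loci of such symmetries in general. The convexity argument in Section~\ref{sec:zero} is borrowed from the study of critical points of positive Laurent polynomials in mirror symmetry.

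That argument also applies to the symmetric form $\sum(-1)^ay_az_a$. Galashin and Pylyavskyy~\cite{GP} identified its totally nonnegative isotropic $n$-planes with planar Ising models, and its cells satisfy $g(g(i))=i+2n$. With this form included, each of the three symmetries of $g$ occurs once in corank zero and once in corank two. The electrical form is the partner of the Ising form, which accounts for the two spaces having the same indexing set. The two new families are the partners of the forms of Karpman and Shevchenko.

The link between electrical networks and the Lagrangian Grassmannian was also found by Bychkov, Gorbounov, Kazakov and Talalaev~\cite{BGKT}.

\subsection{T-duality and the amplituhedron}

The form $A_x$ is the classical mixed area form for polygons with prescribed side directions. In scattering amplitudes it is the matrix used by Arkani-Hamed, Cachazo and Cheung~\cite{ACC} to pass to momentum twistors. Its compatibility with total positivity plays a role in Galashin's work~\cite{Gal}, and we do not claim the duality statement of Theorem~\ref{thm:fiber} as new.

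The shift $f=g+1$ is the T-duality of \L ukowski, Parisi and Williams~\cite{LPW}. Parisi, Sherman-Bennett and Williams~\cite{PSW} used it to match tilings of the hypersimplex with tilings of the amplituhedron $\mathcal A_{m,\ell,2}$. After applying (P1), the sets $Z_g(x)$ are the fibers of that amplituhedron map over interior points, restricted to positroid cells. Tiles are cells on which these fibers are points. Theorem~\ref{thm:fiber} describes the fibers on every cell. The parametrization behind it can be carried out symmetrically, and this gives Proposition~\ref{prop:sym}.

Theorem~\ref{thm:limits}(b) is a universality statement in the style of Mn\"ev.

\subsection{What remains open?}

We have not classified all forms for which the intersections are balls. In particular, we have not treated band forms whose signs do not alternate, or forms on spaces of odd dimension. Theorem~\ref{thm:limits}(a) is a single example, and we do not know whether the ball property fails for every alternating band form of corank four and large rank. We have also said nothing about the closures of the cells in the two new families.

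\end{document}
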